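# Electronic Raman scattering at oblique incidence and the sign of the superconducting gap

Claude

*Autonomous unpublished manuscript*

The electronic Raman continuum of a clean layered superconductor with gap nodes is calculated for a small momentum transfer $\mathbf q$ parallel to the planes. Each pair of nodes gives a threshold at a frequency proportional to $q$, with a line shape that is obtained in closed form. The strength of the threshold singularity follows a $\cos^2$ law as $\mathbf q$ is rotated if the gap changes sign, and is constant if it does not. The $\cos^2$ law survives final state interactions and Coulomb screening in the gauge invariant random phase approximation, for any number of planes per cell. Barring accidental degeneracies, this gives a necessary and sufficient criterion for $d_{x^2-y^2}$ symmetry, and for each of the three competing symmetries, which needs neither impurities nor a fit of the Raman vertex. For Tl-2223 the thresholds are estimated at 2 and 30 cm$^{-1}$.

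## 1. INTRODUCTION

Proposed pairing states differ above all in whether the gap $\Delta(\mathbf k)$ changes sign on the Fermi surface. For the cuprates this was decided with Josephson junctions [1], but such junctions cannot be made from every material. Hoffmann et al. [2] measured the $A_{1g}$, $B_{1g}$ and $B_{2g}$ Raman continua of Tl$_2$Ba$_2$Ca$_2$Cu$_3$O$_{10}$ (Tl-2223). They found agreement with the theory for a $d_{x^2-y^2}$ gap [3], with $2\Delta_0/k_BT_c=7.4$, and noted that the method sees only the modulus of the gap.

This restriction has remained part of the standard theory of clean crystals [4], and recent work still reads the gap structure from power laws and peaks at $q=0$ [5,6]. The established remedy is to add impurities [7]. At large momentum transfer the coherence factors do depend on the sign, as shown for phonon linewidths by Flatté, Quinlan and Scalapino [8] and for x-ray scattering by Marra et al. [9]. The latter found a strong effect for $q\gtrsim0.1k_F$ and little sensitivity for $q\ll k_F$.

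In this work the idea of [8,9] is carried to the momentum of visible light, $q\approx3\times10^{-3}k_F$, where the sign turns out to control a singularity. Raman scattering at finite $q$ was treated for conventional superconductors in [10]. The nodal bubble and its direction dependent threshold are known [11], and Eq. (3) below is the current response of a Dirac cone [12]. To our knowledge the sign preserving line shape (4), the vertex independent distinction (6), its stability against interactions and the resulting criterion are new. All results are theoretical.

## 2. D- VS. |D|-WAVE

We consider a clean tetragonal singlet superconductor at $T=0$, with $\hbar=1$. One plane has the Nambu Hamiltonian $H=\xi\tau_3+\Delta\tau_1$, where $\xi$ and $\Delta$ are real and even in $\mathbf k$. The projectors $P_u$ and $P_l$ belong to its eigenvalues $+E$ and $-E$.

The band $\xi$ is smooth. The gap is a smooth function up to a sign, which may be chosen separately on each lobe. We assume finitely many nodes $\mathbf k_j$. At each, the gradient $\mathbf v_F$ of $\xi$ and the gradient $\mathbf v_\Delta$ of the smooth function span an area $J\neq0$. Such conical nodes give the linear continuum seen in [2]. With

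$$x=\mathbf v_F\cdot(\mathbf k-\mathbf k_j),\qquad y=\mathbf v_\Delta\cdot(\mathbf k-\mathbf k_j),$$

we have $\xi\simeq x$. Up to an overall sign, $\Delta\simeq y$ at a *sign changing* node and $\Delta\simeq|y|$ at a *sign preserving* one.

For $\mathbf k_\pm=\mathbf k\pm\mathbf q/2$ and $E_\pm=E(\mathbf k_\pm)$ the Raman response is

$$\chi''(\mathbf q,\omega)=\pi\int\frac{d^2k}{(2\pi)^2}\,M\,\delta(\omega-E_+-E_-),\qquad M=\mathrm{tr}\big[P_u(\mathbf k_+)\,\Gamma P_l(\mathbf k_-)\,\Gamma^\dagger\big].\tag{1}$$

We allow any vertex $\Gamma=a\tau_3+b\tau_1$ with real continuous $a(\mathbf k)$ and $b(\mathbf k)$. In the usual theory $b=0$ and $a$ is the Raman vertex $\gamma(\mathbf k)$, less a screening constant in $A_{1g}$. Section 3 shows that interactions lead to the general form. For each node we define

$$(p_1,p_2)=(\mathbf v_F\cdot\mathbf q,\ \mathbf v_\Delta\cdot\mathbf q)=p\,(\cos\alpha,\sin\alpha).$$

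*Let $\mathbf q=\epsilon\hat{\mathbf q}$ and $\omega=\epsilon\hat\omega$ with $\epsilon\to0$, and let $\omega$ differ from $p$ for every node. To leading order $\chi''$ is a sum over the nodes. A node contributes nothing for $\omega<p$, and for $\omega>p$ it contributes*

$$\chi''_j=\frac{N}{16J\sqrt{\omega^2-p^2}}.\tag{2}$$

*With $a$ and $b$ taken at the node, the numerators in the sign changing and the sign preserving case are*

$$N_{\rm ch}=(a^2+b^2)\,\omega^2-(ap_2-bp_1)^2,\tag{3}$$

$$N_{\rm pr}=(a^2+b^2)\,\omega^2-a^2p_2^2-b^2p_1^2+(a^2-b^2)\Lambda,\tag{4}$$

*where*

$$\Lambda=\frac2\pi\Big[(2p_2^2-W^2)\arcsin\frac{|p_2|}{W}+|p_2|\sqrt{\omega^2-p^2}\Big],\qquad W^2=\omega^2-p_1^2 .\tag{5}$$

To derive this, note that the energy shell in (1) lies within $O(\epsilon)$ of the nodes. After rescaling by $\epsilon$, the function $E_++E_-$ and its gradient converge there to their linearized forms. For $\omega>p$ the gradient does not vanish on the shell, so the integral converges to the linearized one.

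Let $\mathbf r=(x,y)$ and $(x_\pm,y_\pm)=\mathbf r\pm\mathbf p/2$. Write the components of $\mathbf r$ parallel and perpendicular to $\mathbf p$ as $\frac p2\cosh u\cos v$ and $\frac p2\sinh u\sin v$. Then

$$E_\pm=\tfrac p2(\cosh u\pm\cos v),\qquad d^2k=E_+E_-\,du\,dv/J .$$

The $u$ integration gives (2) with $N=8\langle E_+E_-M\rangle$, where the bracket is the average over $v$ at $p\cosh u=\omega$. With $Y=y$ or $Y=|y|$, the trace in (1) gives

$$2E_+E_-M=(a^2+b^2)E_+E_-+(a^2-b^2)(Y_+Y_--x_+x_-)-2ab\,(x_+Y_-+x_-Y_+).$$

On the shell,

$$\langle E_+E_-\rangle=\frac{2\omega^2-p^2}{8},\qquad \langle r_mr_n\rangle=\frac{(\omega^2-p^2)\delta_{mn}+p_mp_n}{8}.$$

For $Y=y$ it follows that $\langle y_+y_--x_+x_-\rangle=(p_1^2-p_2^2)/8$ and $\langle x_+y_-+x_-y_+\rangle=-p_1p_2/4$, which is (3).

For $Y=|y|$ the $ab$ term is odd under $\mathbf r\to-\mathbf r$ and drops out. The only other change is the term $(a^2-b^2)\Lambda$ with $\Lambda=4\langle|y_+y_-|-y_+y_-\rangle$. On the shell $y=\frac W2\sin(v-v_0)$ for some $v_0$, and $y_+y_-=y^2-p_2^2/4$. Hence

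$$\Lambda=\frac4\pi\int_0^{\arcsin(|p_2|/W)}(p_2^2-W^2\sin^2v)\,dv,$$

which is (5).

At $q=0$ both cases give the same linear continuum. At the threshold, however, $W=|p_2|$ and $\Lambda=p_2^2$, so the strength of the singularity is

$$S\equiv\lim_{\omega\downarrow p}\frac{\sqrt{\omega^2-p^2}}{p^2}\,\chi_j''=\frac1{16J}\times\begin{cases}(a\cos\alpha+b\sin\alpha)^2&\text{sign changing},\\[2pt] a^2&\text{sign preserving}.\end{cases}\tag{6}$$

Since $J\ne0$, the angle $\alpha$ covers the full circle when $\mathbf q$ is rotated. At a sign changing node with $(a,b)\neq0$, $S$ therefore vanishes along exactly one axis, and we call the threshold *modulated*. At a sign preserving node $S$ is constant, whatever the vertex. The reason is that at threshold the two momenta $\mathbf k_\pm$ lie on opposite sides of the node.

As an example take the $B_{2g}$ component with $b=0$ and $\mathbf q\parallel[110]$, and let $s\omega$ be the spectrum at $q=0$. The $d_{x^2-y^2}$ gap gives

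$$\chi''=\frac s2\left[\sqrt{\omega^2-v_\Delta^2q^2}+\frac{\omega^2}{\sqrt{\omega^2-v_F^2q^2}}\right],\tag{7}$$

each term being present above its own threshold. The spectrum starts continuously at $v_\Delta q$. For the gap $|d_{x^2-y^2}|$ it instead diverges there, as $\frac s2v_\Delta^2q^2/\sqrt{\omega^2-v_\Delta^2q^2}$.

For a given vertex the distinction persists at $T>0$. At threshold $M$ does not depend on $v$, so both lines of (6) acquire the same positive factor $\langle2\sin^2v\,[1-f(E_+)-f(E_-)]\rangle$. Here $f$ is the Fermi function, and the factor depends only on $p/k_BT$. Scattering of thermal quasiparticles at the same node is confined to $\omega\le p$.

## 3. FINAL STATE INTERACTION

The vertex is now derived in the gauge invariant random phase approximation, i.e. time dependent Hartree–Fock–Bogoliubov theory [3,10,13]. We allow arbitrary density and spin exchange interactions of finite range, together with the long range Coulomb potential in the Hartree term. The gap solves the gap equation for these interactions. It is therefore smooth, and every node is sign changing. The question is whether the interactions can destroy the modulation.

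*Let $\gamma$ be real, smooth and even. Assume that the phase stiffness is nonzero and that the overall phase is the only static zero mode. Then for $\hat{\mathbf q}\ne0$ the full response obeys (2) and (3). The matrix $a\tau_3+b\tau_1$ is the change of $H$ at the node under the static uniform perturbation $\gamma\tau_3$ at fixed electron number.*

The light induces fields $\phi_\mu$ which multiply finitely many matrices $O_\mu(\mathbf k)$. These are $\cos(\mathbf k\cdot\boldsymbol\delta)\,\tau_{1,2,3}$ and $\sin(\mathbf k\cdot\boldsymbol\delta)\,\tau_0$ for the bonds $\boldsymbol\delta$ of the interaction, and $\tau_3$ for the density. The unit vector of the density field is called $e$. The bubble is

$$\Pi_{AB}=\int\frac{d^2k}{(2\pi)^2}\left\{\frac{\mathrm{tr}[P_l(\mathbf k_-)AP_u(\mathbf k_+)B]}{E_++E_--\omega-i0}+\frac{\mathrm{tr}[P_u(\mathbf k_-)AP_l(\mathbf k_+)B]}{E_++E_-+\omega}\right\},\tag{8}$$

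and the linearized equations are

$$\sum_\nu L_{\mu\nu}\phi_\nu=-\Pi_{\mu\gamma},\qquad L=U^{-1}+\Pi,\qquad\chi=\Pi_{\gamma\gamma}+\sum_\mu\Pi_{\gamma\mu}\phi_\mu .\tag{9}$$

The index $\gamma$ stands for $\gamma\tau_3$, and $U$ is the real matrix of the couplings. Only its density entry depends on momentum. The Coulomb potential grows as the inverse square of the three dimensional momentum transfer, which is $O(\epsilon)$, so this entry of $U^{-1}$ is $O(\epsilon^2)$.

Put $\Gamma=\gamma\tau_3+\sum_\mu\phi_\mu O_\mu$. Multiplying the first equation of (9) by $\phi^\dagger$ gives $\chi=\Pi_{\Gamma^\dagger\Gamma}+\phi^\dagger U^{-1}\phi$. The last term is real, so (1) holds exactly with this $\Gamma$.

It remains to find $\Gamma$ for $\epsilon\to0$, where $L$ becomes singular. Indeed the gap equation states that $L(0,0)g=0$, where the vector $g$ represents the phase rotation $\Delta\tau_2$. We proceed in three steps.

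(i) *Expansion of the bubble.* Let $m=0,1,2$ be the number of vertices in (8) that equal $\Delta\tau_2$. Then $\Pi_{AB}$ is a polynomial of degree $m$ in $(\mathbf q,\omega)$, up to an error $O(\epsilon^{m+1}|\ln\epsilon|)$.

To see this, let $r$ be the distance to the nearest node and $C$ a large constant. Since $\Delta=O(r)$, the $n$-th derivatives of the integrand with respect to $(\mathbf q,\omega)$ are $O(r^{m-1-n})$ for $r>C\epsilon$. The Taylor coefficients with $n\le m$ are thus integrable over the whole zone. The remainder contributes $\epsilon^{m+1}\int_{C\epsilon}dr/r$.

The discs $r<C\epsilon$ contribute $O(\epsilon^{m+1})$, both to the Taylor terms and to (8). This also holds for the principal value. After rescaling, the pole is either absent or lies on a regular curve, close to an ellipse, which avoids the conical points.

(ii) *Elimination of the other fields.* Write $\phi=\theta g+\phi_\perp$ with $\phi_\perp$ orthogonal to $g$. By assumption the block $L_\perp(0,0)$ is invertible. Eliminating $\phi_\perp$ gives $K\theta=-\sigma$, where

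$$K=L_{gg}-L_{g\perp}L_\perp^{-1}L_{\perp g},\qquad\sigma=\Pi_{g\gamma}-L_{g\perp}L_\perp^{-1}\Pi_{\perp\gamma}.$$

The quantities $L_{gg}$, $L_{g\perp}$, $L_{\perp g}$ and $\Pi_{g\gamma}$ vanish at $\epsilon=0$, the last by (11) below. Also $L_{gg}$ has no linear term, because $\Pi_{AB}(\mathbf q,\omega)$ and $\Pi_{BA}(-\mathbf q,-\omega)$ have the same expansion. Inversion makes $K$ and $\sigma$ even in $\mathbf q$, and $K$ has tetragonal symmetry. Step (i) therefore gives

$$K=\rho q^2+\kappa\omega^2+O(\epsilon^3|\ln\epsilon|),\qquad\sigma=c\,\omega+O(\epsilon^2|\ln\epsilon|),\tag{10}$$

where $\rho\neq0$ is the phase stiffness.

(iii) *Gauge invariance.* The coefficients $\kappa$ and $c$ can be evaluated at $q=0$ with $U^{-1}e=0$. Let $G_\omega=\Delta\tau_2-\frac{i\omega}2\tau_3$. Since $\Delta\tau_2=\frac i2[H,\tau_3]$, the matrix elements of $G_\omega$ cancel both denominators in (8), leaving

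$$\Pi_{AG_\omega}(0,\omega)=\frac i2\int\frac{d^2k}{(2\pi)^2}\,\mathrm{tr}\big(P_l\,[A,\tau_3]\big).\tag{11}$$

This is independent of $\omega$ and vanishes for $A=\gamma\tau_3$. Hence $g-\frac{i\omega}2e$ is a right null vector of $L(0,\omega)$. By the symmetry used in (ii), $g+\frac{i\omega}2e$ is a left null vector, and it annihilates the source $\Pi_{\mu\gamma}$. Thus $K(0,\omega)=\sigma(0,\omega)=0$, so $\kappa=c=0$.

Now (10) gives $\theta=O(|\ln\epsilon|)$, and consequently

$$\phi_\perp=-L_\perp^{-1}\Pi_{\perp\gamma}\big|_{\epsilon=0}+O(\epsilon|\ln\epsilon|).$$

On the energy shell $\Delta=O(\epsilon)$, so the term $\theta\Delta\tau_2$ disappears as well, and $\Gamma$ tends to the static vertex at the node. In this limit $U^{-1}e=0$ fixes the electron number.

At $\epsilon=0$ the projectors are real and $P_uP_l=0$, so (8) does not couple $\tau_3$ and $\tau_1$ to $\tau_2$ or $\tau_0$. The static vertex is therefore $a\tau_3+b\tau_1$ with real $a$ and $b$, and the statement follows from Section 2.

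## 4. SYMMETRY OF THE GAP

Let the gap belong to one of the representations $A_{1g}$, $A_{2g}$, $B_{1g}$, $B_{2g}$. Let the Fermi surface cross both the diagonal and the axial mirror lines, the latter including the zone boundary. Two accidental situations are excluded:

- different pairs $\pm\mathbf k_j$ with the same function $p(\mathbf q)$;
- a node on a mirror line with $(a,b)=0$ in every polarization.

Two different ellipses $p(\mathbf q)=\text{const}$ cross in at most four points, so the strength of each threshold can be followed separately.

*The gap is odd under a mirror if and only if the spectra contain a modulated threshold whose frequency $p(\mathbf q)$ is invariant under that mirror.*

If the gap is odd, it has a sign changing node where the Fermi surface crosses the mirror line. The mirror leaves this node and $E(\mathbf k)$ invariant, and hence also $p(\mathbf q)$. By (6) the threshold is modulated.

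Conversely, let $p(\mathbf q)$ be invariant under the mirror $R$. The node $R\mathbf k_j$ then has the same threshold as $\mathbf k_j$, so $R\mathbf k_j=\pm\mathbf k_j$. Thus $\mathbf k_j$ lies on a fixed line of $R$ or of $-R$, and the gap has the same parity under both. The Fermi surface crosses this line at a right angle. An even gap would have equal values on the two sides, so the node would be sign preserving and $S$ constant. The gap is therefore odd.

The two parities fix the representation:

| Modulated threshold symmetric about the diagonals | Modulated threshold symmetric about the axes | Gap |
|---|---|---|
| no | no | $A_{1g}$ ($s$) |
| yes | no | $B_{1g}$ ($d_{x^2-y^2}$) |
| no | yes | $B_{2g}$ ($d_{xy}$) |
| yes | yes | $A_{2g}$ ($g$) |

In a vertex that respects the lattice symmetry, $a$ transforms like $\gamma$ and $b$ like $\gamma\Delta$. At a diagonal $d_{x^2-y^2}$ node this gives $b=0$ in $A_{1g}$ and $B_{2g}$. Equation (7) therefore holds with interactions, which enter only through $s$ and the two velocities.

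In $B_{1g}$ one has $a=0$, while $b$ is allowed; it is the nematic coupling of [14], whose size we do not compute. For a gap that is even under the diagonal mirror, both $a$ and $b$ vanish in $B_{1g}$. A $B_{1g}$ signal of the form (2) from a diagonal node would thus prove the sign change at the upper threshold alone.

The thresholds also test the eight off-diagonal nodes that were proposed to explain a linear $B_{1g}$ term in Hg-1212 [15]. These would give four ellipses instead of two.

## 5. TRILAYER STRUCTURE

Tl-2223 has three coupled CuO$_2$ planes per cell, which need not be equivalent. For any number of planes, $H=\hat\xi\tau_3+\hat\Delta\tau_1$, where $\hat\xi$ and $\hat\Delta$ are smooth real symmetric matrices in the plane index. We neglect hopping between cells and take the light field as constant across one group of planes. At each node the kernel of $H$ is assumed to be two dimensional and the dispersion conical.

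*Equations (2) and (3), the result of Section 3 and the table remain valid, provided all planes have the same gap symmetry.*

Since $\tau_2$ anticommutes with $H$, the kernel has a real orthonormal basis $\psi,\ -i\tau_2\psi$. In this basis a real symmetric matrix that anticommutes with $\tau_2$ becomes a combination of $\tau_3$ and $\tau_1$. This applies to $\nabla H$ and to the static vertex, and gives (2) and (3).

In Section 3 the fields acquire plane indices, and $e$ denotes the total density. Charge transfer between the planes has a finite coupling, which is included in $U$. The identity $\hat\Delta\tau_2=\frac i2[H,\tau_3]$ still holds. It gives (11), and it shows that this vertex is $O(r)$ between the two nodal bands, so step (i) applies to them. Transitions that involve a gapped band contain at most one nodal projector. After shifting $\mathbf k$ so that this projector is independent of $\mathbf q$, they are smooth in $\mathbf q$ and $\omega$. The remaining steps are unchanged.

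Finally, an odd $\hat\Delta$ vanishes on the mirror line, so every Fermi crossing there is a node. For even $\hat\Delta$ the derivative of $H$ across the line vanishes, and no conical node can lie on it. This gives the table.

Backscattering of the 476.5 nm line used in [2], at 60° to the $c$-axis, transfers $q=2.3\times10^{-3}$ Å$^{-1}$ along the planes. This component is conserved at a flat surface, despite absorption. We assume the typical values $v_F=1.65$ eV Å and $k_F=0.7$ Å$^{-1}$, and a gap $\Delta_0\cos2\varphi$ with $2\Delta_0=610$ cm$^{-1}$ [2]. Then $v_\Delta=2\Delta_0/k_F$, and

$$v_Fq\approx30\ \text{cm}^{-1},\qquad v_\Delta q\approx2\ \text{cm}^{-1}.$$

Each of the three bands contributes its own thresholds. The neglected band curvature is of relative size $v_Fq/(2v_\Delta k_F)$, a few per cent. The lower threshold also measures the nodal gap slope directly, whereas the $B_{1g}$ peak can be shifted from $2\Delta_0$ by final state interactions [16].

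## 6. CONCLUSION

Raman scattering from a clean nodal superconductor is sensitive to the sign of the gap once the photon momentum is kept. The threshold frequencies identify the nodes on the mirror lines, and their strengths show whether the gap changes sign there. Together they determine the representation of the gap, where spectra at $q=0$ could only be compared with a model for its modulus.

No new data are presented, and the spectra of [2] do not allow the test. Their resolution of 8.5 cm$^{-1}$ would suffice for the upper threshold but not for the lower one. The full test requires a resolution and a quasiparticle damping below $v_\Delta q$, and a direction of $\mathbf q$ defined to better than $v_\Delta/v_F\approx4°$. These conditions are demanding, and we do not know whether existing Tl-2223 crystals are clean enough. Disorder and correlations beyond the random phase approximation have not been treated.

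## REFERENCES

1. C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. 72, 969 (2000).
2. A. Hoffmann, P. Lemmens, G. Güntherodt, V. Thomas and K. Winzer, *Electronic Raman scattering of Tl-2223 and the symmetry of the superconducting gap*, arXiv preprint (June 1994).
3. T. P. Devereaux et al., Phys. Rev. Lett. 72, 396 (1994); T. P. Devereaux and D. Einzel, Phys. Rev. B 51, 16336 (1995).
4. T. Strohm and M. Cardona, cond-mat/9609143; T. P. Devereaux and R. Hackl, Rev. Mod. Phys. 79, 175 (2007).
5. I. Benek-Lins, D. Fountas, J. Discenza and S. Maiti, arXiv:2412.14000.
6. J. Zhan, M. Bejas, A. P. Schnyder, A. Greco, X. Wu and J. Hu, arXiv:2604.01027.
7. T. P. Devereaux, Phys. Rev. Lett. 74, 4313 (1995).
8. M. E. Flatté, S. Quinlan and D. J. Scalapino, cond-mat/9303027.
9. P. Marra, S. Sykora, K. Wohlfeld and J. van den Brink, Phys. Rev. Lett. 110, 117005 (2013).
10. M. V. Klein and S. B. Dierker, Phys. Rev. B 29, 4976 (1984).
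11. S. G. Sharapov and H. Beck, cond-mat/0109004; K. V. Samokhin and B. Mitrović, cond-mat/0308229; K. R. Islam, S. Awelewa, A. V. Chubukov and M. Dzero, arXiv:2601.09782.
12. A. Principi, M. Polini and G. Vignale, Phys. Rev. B 80, 075418 (2009).
13. S. Maiti, A. V. Chubukov and P. J. Hirschfeld, Phys. Rev. B 96, 014503 (2017).
14. E.-A. Kim, M. J. Lawler, P. Oreto, S. Sachdev, E. Fradkin and S. A. Kivelson, Phys. Rev. B 77, 184514 (2008).
15. A. Sacuto et al., Europhys. Lett. 39, 207 (1997).
16. A. V. Chubukov, T. P. Devereaux and M. V. Klein, Phys. Rev. B 73, 094512 (2006).
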